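# Spin screening of the magnetic flux at the Mott boundaries of spin-1 bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Mott boundaries of spin-1 bosons on the square lattice with Peierls flux φ, a Zeeman field and three body interactions. We work to first order in the hopping and make no mean field approximation. Existing theory places each boundary at the edge of the Hofstadter spectrum. We prove that this is exact for the even antiferromagnetic lobes, for the upper edges of ferromagnetic lobes, and in a strong Zeeman field. At the remaining edges it fails when the flux and the Zeeman field are weak, because a skyrmion texture screens the flux. For the odd antiferromagnetic lobes, and for the lower edge of the first lobe at either sign of the spin dependent interaction, the flux-induced shift lies between $1/(\pi-1)=0.4669\ldots$ and $0.4677$ times the Hofstadter value. For the lower edge of the $n$th ferromagnetic lobe the corresponding lower bound is $[(n-1)\pi+2]/[(n+1)\pi-2]$, and we give a close upper bound. The lower bounds hold for all spin states and any number of defects. Three body terms translate the edges without changing these factors.

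## I. INTRODUCTION

Bosons in a deep optical lattice form a Mott insulator (MI) at integer filling [1,2]. In an optical trap their hyperfine spin remains free, and laser assisted tunneling can supply an orbital flux independently of the Zeeman field [3]. It is therefore natural to ask how the two couplings move the MI boundaries.

For scalar bosons, both strong coupling expansions [4] and mean field theory [5] express the boundary through the bottom of the Hofstadter spectrum [6]. For spin-1 bosons without flux, the lobes have been studied by mean field theory [7], by strong coupling expansion [8] and, with three body terms [9], by the density matrix renormalization group [10]. Rigorous results are fewer. The ground state spin is known for real positive hopping [11]. A charge gap was recently proved for the fermionic Hubbard model [12], with a bound that does not depend on the flux.

Nabi and Basu [13] combined the Peierls phase, the Zeeman term and the three body potential in a mean field treatment of spin-1 bosons. They found that flux stabilizes the MI, and that the ferromagnetic case reduces to the scalar one with a shifted chemical potential. However, the spins of many lobes are degenerate in the atomic limit. They can rearrange around a defect at no cost to first order in the hopping.

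Such rearrangements are known from Nagaoka's problem [14]. Spin textures act on a hole as a gauge field [15], and flux is known to depolarize finite Hubbard clusters [16]. Two further ideas used below are borrowed: theta function skyrmion lattices [17] and backflow [18]. The number $1/(\pi-1)$ is the classical correlation factor of vacancy mediated diffusion on the square lattice [19].

Here we determine the size of the effect for the full quantum model. To our knowledge neither the reduced shift nor a matching lower bound has been obtained before. Section II defines the model and reduces it to first order in the hopping. Section III states and proves the result and gives the lobe widths with three body terms. Section IV concludes.

## II. MODEL

On an $L\times L$ box we consider

$$H=-t\sum_{x\sim y}\sum_\sigma u_{xy}a^\dagger_{x\sigma}a_{y\sigma}+\sum_x\big[e(n_x,S_x)-\mu n_x-\eta S^z_x\big],\tag{1}$$

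$$e(m,S)=\tfrac{U_0}{2}m(m-1)+\tfrac W6m(m-1)(m-2)+\tfrac{J_m}{2}\big[S(S+1)-2m\big],\qquad J_m=U_2+\tfrac V3(m-2).$$

The first sum is over ordered pairs of neighbors. The phases $u_{xy}=\bar u_{yx}$ enclose flux $b=2\pi\phi$ per plaquette. This is the Hamiltonian of Ref. [13], with the spin axis chosen so that $\eta\ge0$ favors spin up. Occupations are not truncated.

Let $e_m=\min_Se(m,S)$, and assume $e_m/m\to\infty$. Let $\mathcal G_m$ be the space of minimizing states and $s_m$ the largest $S^z$ in it.

An *edge* of lobe $n$ is a pair $(n,n')$ with $n'=n\pm1$ such that, for some $\mu_*$, the quantity $e_m-\mu_*m$ is minimal exactly at $m=n,n'$. The edge is ferromagnetic (F) if $J_m\le0$, and antiferromagnetic (AF) if $J_m>0$, for those $m\in\{n,n'\}$ with $m\ge2$. The edge $(1,0)$ belongs to both classes. A site with $n'$ particles is a *defect*. The edges fall into two types, with defect hopping amplitude $gt$:

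| Edge | $g$ | Type |
|---|---|---|
| F, upper | $n+1$ | carrier |
| F, lower | $n$ | vacancy, $\nu=n$ |
| AF, $n$ even, lower / upper | $n/3$ / $(n+3)/3$ | carrier |
| AF, $n$ odd, lower / upper | $(n+2)/3$ / $(n+1)/3$ | vacancy, $\nu=1$ |

To obtain the AF entries, note that for even $m$ the space $\mathcal G_m$ is a singlet, on which $\sum_\sigma a_\sigma a_\sigma^\dagger=m+3$ and $\sum_\sigma a^\dagger_\sigma a_\sigma=m$. By rotation invariance, hopping exchanges this singlet with a neighboring triplet and preserves the state of the triplet. The amplitude is $(m+3)/3$ or $m/3$. In an even lobe the defect therefore carries a spin through inert singlets. In an odd lobe it is a vacancy among hard core spin-1 bosons.

Restrict every site to $\mathcal G_n\oplus\mathcal G_{n'}$, and let $-tT$ be the restricted hopping. Let $K$ count the defects, let $M=\sum_x(s_{n_x}-S^z_x)\ge0$, and write $\eta=gth$. Define

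$$\lambda(b,h)=\inf\frac{\langle 4K-T/g+hM\rangle}{K}.\tag{2}$$

The infimum is over all boxes, all $K\ge1$ and all normalized states with $K$ defects. It therefore includes bound clusters and phases of finite defect density. By complex conjugation $\lambda$ is even in $b$.

**Proposition.** *Fix $b,h,\xi$ and set*

$$\mu=\mu_*-(n'-n)\big[\eta(s_{n'}-s_n)+gt\xi\big].\tag{3}$$

*Take $L\to\infty$ and then $t\to0$. The ground state density tends to $n$ if $\xi>4-\lambda$, and stays bounded away from $n$ if $\xi<4-\lambda$.*

In this sense $\xi=4-\lambda$ is the MI boundary to first order in $t$.

*Proof.* Subtract $(e_n-\mu n-\eta s_n)L^2$ from $H$, and let $Q_x$ project off $\mathcal G_n\oplus\mathcal G_{n'}$. The part of order $t^0$ is at least $c\sum_x(1+n_x)Q_x$ with $c>0$.

Each remaining term is $tO$, where $O$ acts on one site or bond and $\pm O\le C\sum(1+n_x)$. Let $P=\prod(1-Q_x)$ over the sites of $O$. For small $t$, Cauchy–Schwarz gives

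$$tO\ge tPOP-Ct^2-\tfrac{c}{10}\textstyle\sum(1+n_x)Q_x .$$

Each site belongs to at most five terms, so the last sums are absorbed. The sum of the $POP$ conserves every $Q_x$. Setting $Q_x=1$ deletes a site, which cannot lower its minimum. Together with the variational principle, this shows that the ground state energy is

$$gt\,\min\operatorname{spec}\big(-T/g+hM+\xi K\big)+O(t^2L^2).$$

The minimum vanishes for $\xi\ge4-\lambda$. For $\xi<4-\lambda$ it is below $-c'L^2$, as we see by placing separated copies of one negative energy state. The energy is concave in $\xi$, and its slope per site is $gt(n'-n)(\text{density}-n)$. Both claims follow. ∎

At a vacancy edge it is useful to give each site $\nu$ *slots*. Each slot holds a spin in $\mathbb C^3$, states are symmetric within each site, and a defect (a hole) has slot 1 empty. A one-hole state is a family of tensors $\psi(x)$, where $x$ is the hole position. The expectation of $4K-T/g$ is

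$$E(\psi)=\sum_{e=\{x,x'\}}\|\nabla_e\psi\|^2,\qquad \nabla_e\psi=\psi(x')-u_{xx'}\tau_e\psi(x),\tag{4}$$

where $\tau_e$ moves the slot-1 particle from $x'$ to $x$. For $J_m<0$ only a subspace of these states is allowed.

Let $\lambda_\nu(b)$ be the infimum of (4) over all normalized, finitely supported $\psi$. Then

$$\lambda(b,h)\ge\lambda_\nu(b).\tag{5}$$

Indeed, freeze $K-1$ holes on a set $Y$, and put $\psi_Y(x)=\psi(Y\cup\{x\})$ for $x\notin Y$ and $\psi_Y(x)=0$ otherwise. The contents of $Y$ are spectators, and we fill $Y$ with dummy particles. Then $\langle4K-T/g\rangle=\sum_YE(\psi_Y)$ and $\sum_Y\|\psi_Y\|^2=K$, which gives (5).

## III. RESULTS

### A. Magnetic field

Let $\lambda_H(b)$ be the bottom of the spectrum of the scalar magnetic Laplacian on $\mathbb Z^2$. It satisfies $\lambda_H=b+O(b^2)$ as $b\downarrow0$ [20]. The linearized mean field criterion gives $\lambda=\lambda_H$ at every edge, and so does the one-defect expansion on a uniform spin background. Set

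$$f_\nu=\frac{(\nu-1)\pi+2}{(\nu+1)\pi-2}.$$

**Theorem.**

1. *At a carrier edge, $\lambda=\lambda_H$ for all $b$ and $h$.*
2. *At a vacancy edge, $0<\lambda\le\lambda_H$ for every noninteger $\phi$, and $\lambda=\lambda_H$ whenever $h\ge4/\nu$.*
3. *At a vacancy edge, if $b\downarrow0$ with $h=o(b^2)$, then*

$$f_\nu\le\liminf\frac{\lambda}{b}\le\limsup\frac{\lambda}{b}\le f_\nu+(1-f_\nu)I.\tag{6}$$

*Here $I=0.0013$, except at F edges with $n\ge2$ and some $J_m<0$, where $I=0.062$. The lower bound holds for arbitrary $h\ge0$.*

The resulting ranges for the limiting values of $\lambda/\lambda_H$ are:

| Vacancy edge | Lower bound | Upper bound |
|---|---|---|
| $(1,0)$, and all odd AF edges | 0.4669 | 0.4677 |
| $(2,1)$ with $J_2=0$ / $J_2<0$ | 0.6924 | 0.6929 / 0.712 |
| $(3,2)$ with $J_2=J_3=0$ / otherwise F | 0.7839 | 0.7843 / 0.798 |

The mechanism is as follows. The Berry curvature of a skyrmion texture can cancel the flux. For frozen spins, the loss of overlap between neighbors then costs as much as the cyclotron energy saved. A vacancy, however, displaces the spins it passes, and relaxing these displacements reduces the cost by the factor $f_\nu$.

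The constant comes from the resistances of the square lattice, which are $2/\pi$ between diagonal neighbors and $2-4/\pi$ between sites two steps apart on an axis [21]. On neutral charge distributions over the four neighbors of the origin, the Green function thus has eigenvalues $1-2/\pi$ (twice) and $4/\pi-1$. Put $\gamma=\pi/(\pi-2)$, so that $f_\nu=(\nu\gamma-1)/(\nu\gamma+1)$. Resistances in growing boxes converge to the lattice values, and the Dirichlet principle gives two facts.

- **(R1)** Let $w$ be a vector valued function on a box of radius $\ell$, with mean $\bar w$ over the neighbors of $0$. Then $\sum_e\|\nabla_ew\|^2\ge\gamma_\ell\sum_{x\sim0}\|w(x)-\bar w\|^2$, where $\gamma_\ell\to\gamma$.
- **(R2)** Consider finitely supported $p$, odd in $x_1$ and even in $x_2$, with $p(e_1)=1$. The infimum of $\sum_e|\nabla_ep|^2$ is $2\gamma$.

#### 1. Carrier edges and strong Zeeman field

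A single defect in a fully polarized state has $M=0$ and hops like a scalar particle. Hence $\lambda\le\lambda_H$ at every edge.

In an even AF lobe the defects are hard core bosons with spin independent hopping. Each has energy at least $\lambda_H$.

At an upper F edge, label the particles and fix all except particle $j$. It can move only among sites that hold $n$ other particles. Its hopping is therefore at most $(4-\lambda_H)\Pi_j$, where $\Pi_j$ indicates that it sits on a defect. Since $\sum_j\Pi_j=(n+1)K$, part 1 follows.

At a vacancy edge, split $T/g$ according to whether the moving particle has spin up. Fix the other holes and the slots of all particles that are not up. The first piece is then scalar hopping on a subset of the lattice, so it contributes at most $(4-\lambda_H)K$.

By Cauchy–Schwarz, the second piece is at most four times the expected number of non-up particles in slot 1. This is at most $4\langle M\rangle/\nu$. Thus $\lambda=\lambda_H$ for $h\ge4/\nu$. Positivity of $\lambda$ follows from Lemma 1 below.

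#### 2. Upper bound

Use coordinates $X=\sqrt b\,x$ and the gauge $A=(0,X_1)$, with $\nabla_A=\nabla-iA$. For $k=2,3$ put $a^2=\sqrt3\pi/k$ and

$$\theta_j(X)=\sum_{m\equiv j\ (\mathrm{mod}\ k)}\exp\Big[\tfrac{i\pi m^2}{2k}+imaX_2-\tfrac12(X_1-ma)^2\Big],\qquad j=1,\dots,k.$$

These functions obey the lowest Landau level equation $\nabla_{A,2}\theta=i\nabla_{A,1}\theta$. Poisson summation gives

$$\sum_j|\theta_j|^2\propto\varrho_k=\sum_{m,l\in\mathbb Z}(-1)^{kml}\,\varepsilon_k^{\,m^2+ml+l^2}e^{iG_{ml}\cdot X},\tag{7}$$

where $\varepsilon_k=e^{-\pi k/\sqrt3}$ and $|G_{ml}|^2=(4\pi k/\sqrt3)(m^2+ml+l^2)$. Numerically $\varepsilon_3<0.00434$ and $\varepsilon_2<0.0266$. The first shell has six vectors and the next is of order $\varepsilon_k^3$, so both $\varrho_k$ are strictly positive.

Take $\Phi=(\theta_1,\theta_2,\theta_3)$ with $k=3$. In the exceptional case of the theorem take instead $\Phi=\theta\otimes\theta$, where $\theta=(\theta_1,\theta_2)(X/\sqrt2)$ and $k=2$. This second choice is a spin coherent state, so its tensor powers lie in $\mathcal G_m$. Both choices satisfy the same Landau level equation.

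Write $\rho=|\Phi|^2$ and $\Phi=\sqrt\rho\,\bar z$. Split $|\nabla_A\Phi|^2=e_\parallel+e_\perp$ into the components along and perpendicular to $\Phi$. The Landau level equation gives

$$e_\parallel=\frac{|\nabla\rho|^2}{2\rho},\qquad\langle e_\parallel+e_\perp\rangle=\langle\rho\rangle,$$

where brackets denote cell averages. Parseval's identity applied to (7) gives, for the two choices,

$$\frac{\langle e_\parallel\rangle}{\langle\rho\rangle}\le\frac{\langle|\nabla\varrho_3|^2\rangle}{2\min\varrho_3}<\frac{0.00247}{2(0.973)}<0.0013,\qquad \frac{\langle e_\parallel\rangle}{\langle\rho\rangle}=\frac{\langle|\nabla\varrho_2|^2\rangle}{\langle\varrho_2^2\rangle}<0.062.\tag{8}$$

Now add backflow. With $p$ as in (R2), set $d(x)=\alpha\,(p(x_1,x_2),p(x_2,x_1))$. Let $\psi(x)$ be $\sqrt{\rho(\sqrt b\,x)}$ times a product state, in which each particle at $y$ has spin $z(\sqrt b\,[y+d(x-y)])$. Choose the phase of this spin so that its overlap with $z(\sqrt b\,y)$ is positive.

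Up to an $O(b)$ remainder, $\nabla_e\psi$ is a sum of orthogonal terms of order $\sqrt b$. One term is along the product state, and it contributes $be_\parallel$ per site. Each particle whose spin changes gives one further term. Summed over the two bond directions, these contribute

$$b\rho\Big[\nu\sum_{e\not\ni0}|\nabla_ed\cdot Dz|^2+(\nu-1)\sum_{e\ni0}|\nabla_ed\cdot Dz|^2+\sum_{i=1,2}\big|(2d(e_i)-e_i)\cdot Dz\big|^2\Big].$$

Here $Dz$ is the part of $\nabla z$ perpendicular to $z$, so $\rho|Dz|^2=e_\perp$. The three sums come from the particles away from the bond, those staying on its ends, and the one that hops.

Cross terms vanish by parity, and the expression equals

$$be_\perp\Big[\alpha^2\big(\nu\textstyle\sum_e|\nabla_ep|^2-2\big)+(1-2\alpha)^2\Big].$$

By (R2), with $\alpha=1/(\nu\gamma+1)$, the bracket can be made arbitrarily close to $f_\nu$.

Finally, multiply $\psi(x)$ by a smooth cutoff of radius $R$ in the variable $X$, and polarize the spins outside a slightly larger disk. Then $M\le C_R/b$, so $hM=o(b)$. Let $b\to0$, then $R\to\infty$, and then optimize $p$. This gives

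$$\limsup\lambda/b\le\frac{\langle e_\parallel+f_\nu e_\perp\rangle}{\langle\rho\rangle}\le f_\nu+(1-f_\nu)I .$$

#### 3. Lower bound

By (5) it suffices to bound $\lambda_\nu$. We merge $r\times r$ sites into one site with $N=\nu r^2$ slots. This costs a factor $f_\nu$, and for large $N$ the full cyclotron energy is recovered.

Below, $E_D$ is the part of (4) on bonds inside $D$. The operator $P_A$ symmetrizes the spins of a set $A$ of particles. Constants $C$ may depend on $\nu$ but not on $r$, $b$ or the state.

**Lemma 1.** *Let $D$ be a rectangle with sides at least 3. For noninteger $\phi$, $E_D$ has no zero modes. For $u\equiv1$, the zero modes are the states in which $\psi(x)$ is the same tensor for all $x\in D$, symmetric in all particles of $D$.*

*Proof.* Closed tours of the hole generate exactly the even permutations of the slot-1 particles, by the fifteen puzzle theorem [22]. A zero mode thus spans a one-dimensional representation of an alternating group on at least eight letters. Every such representation is trivial. A tour around one plaquette then forces $e^{ib}=1$.

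No nonzero tensor over $\mathbb C^3$ is antisymmetric in eight indices. The zero mode is therefore symmetric in the slot-1 particles. Symmetry within sites, applied at two hole positions, gives full symmetry. ∎

Summing over translates of $D$ gives $\lambda_\nu>0$ for noninteger $\phi$, which completes part 2. By finite dimensionality, the lemma also shows that any linear expression on $D$ vanishing on the zero modes has squared norm at most $C_DE_D$.

**Lemma 2.** *For $N\ge2$, $\lambda_N(b)\ge(1-CN^{-1/3})\,b-O(b^2)$ as $b\downarrow0$.*

*Proof.* Consider one plaquette, first with $u\equiv1$. Let $\psi_j$ be the component with the hole at corner $j\in\mathbb Z_4$. Define

$$\Gamma_{jj}=\|\psi_j\|^2,\qquad\Gamma_{ij}=\frac1N\sum_\sigma\langle a^\dagger_{i\sigma}\psi_i,a^\dagger_{j\sigma}\psi_j\rangle\quad(i\ne j).$$

With $\Theta=2\sum_j\Gamma_{j,j+1}$, the plaquette energy is $E_p=2\operatorname{tr}\Gamma-\operatorname{Re}\Theta$. We claim that, as a $4\times4$ matrix,

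$$\Gamma\ge-CN^{-1/3}E_p.\tag{9}$$

All the forms involved are invariant under $U(3)$ acting on the $4N-1$ particles. By Schur's lemma it suffices to treat highest weight vectors. Let such a vector have $m$ particles that are not up.

Its Young diagram has a first row of length $4N-1-m$. The sum of all transpositions acts as the sum of the contents of the diagram. It follows that $1-\tau$, averaged over transpositions $\tau$, is at least $m/(4N-2)$.

On the other hand, $\|(1-\tau)\psi_j\|^2\le CE_p$ for every $\tau$. To see this, note that one hop takes a particle from one symmetric group of spins to the adjacent one. This gives the bound for adjacent corners, one of which holds the hole. Applying it to slot-2 particles, which never move, and composing gives the remaining cases. Hence

$$m\operatorname{tr}\Gamma\le CNE_p.\tag{10}$$

We now obtain two lower bounds on $\Gamma$. First, $\sum_\sigma a_{j\sigma}a^\dagger_{j\sigma}=N+2$ on $\psi_j$. So $\Gamma$ is a Gram matrix minus $2/N$ times its own diagonal, and (10) gives $\Gamma\ge-CE_p/m$.

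Second, write $\Gamma=\Gamma^\uparrow+\Gamma^\perp$, where

$$\Gamma^\uparrow_{ij}=\frac1N\langle a^\dagger_{i\uparrow}\psi_i,a^\dagger_{j\uparrow}\psi_j\rangle,\qquad\Gamma^\perp_{ij}=\frac1N\sum_{\sigma\ne\uparrow}\langle a_{j\sigma}\hat\psi_i,a_{i\sigma}\hat\psi_j\rangle .$$

Here $\hat\psi_j$ is $\psi_j$ viewed as a function of the non-up occupation numbers, which determine the others. The matrix $\Gamma^\uparrow$ is positive.

These expressions and (10) show that $\Gamma_{ij}-\langle\hat\psi_i,\hat\psi_j\rangle=O(m\operatorname{tr}\Gamma/N)=O(E_p)$. Therefore $\|\hat\psi_i-\hat\psi_j\|^2\le CE_p$. Replacing every $\hat\psi_j$ by $\hat\psi_1$ makes $\Gamma^\perp$ positive and changes it by at most

$$C\,\frac mN\,(E_p\operatorname{tr}\Gamma)^{1/2}\le C\sqrt{m/N}\,E_p .$$

Since $\min(1/m,\sqrt{m/N})\le N^{-1/3}$, this proves (9).

Each of $E_p\pm\operatorname{Im}\Theta$ is the trace of $\Gamma$ against a circulant matrix with eigenvalues $0,0,4,4$. Thus (9) gives $\tan\beta\,|\operatorname{Im}\Theta|\le E_p$, with $\tan\beta=(1+CN^{-1/3})^{-1}$. Consequently $\operatorname{Re}(e^{i\beta}\Theta)\le2\cos\beta\operatorname{tr}\Gamma$.

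With flux, distribute the phase equally over the four bonds. For a suitable orientation the gauge invariant hopping sum is $\Theta_p=e^{ib/4}\Theta$. Neighboring plaquettes traverse their common bond in opposite directions. For a normalized state we therefore have $\sum_p\Theta_p=2(4-E)$ and $\sum_p\operatorname{tr}\Gamma=4$. Summing the last inequality gives

$$E\ge4-\frac{4\cos\beta}{\cos(\beta-b/4)}=b\tan\beta+O(b^2).\qquad∎$$

Now tile the lattice by $r\times r$ blocks $q$. In each block use the gauge obtained by parallel transport from its lower left corner. Define

$$F(x)=P_q\psi(x)\quad(x\in q),\qquad\Psi(q)=\frac1r\sum_{x\in q}F(x).$$

The phases of the straight segments joining adjacent corners define a flux $r^2b$ on the block lattice. For adjacent blocks let $\tilde E_{qq'}$ be the bond energy (4) of the $N$-slot model, evaluated on $P_{q'}\Psi(q)$ and $P_q\Psi(q')$. Let $\tilde E$ be the sum over block bonds.

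**Lemma 3.** *For normalized $\psi$, the tiling can be positioned so that*

$$\sqrt{\tilde E}\le r\sqrt{(f_\nu^{-1}+\epsilon_r)E}+C_rb,\tag{11}$$

*where $\epsilon_r\to0$ as $r\to\infty$, independently of $\psi$. Moreover,*

$$1-\|\Psi\|^2+\sum_{q\sim q'}\|(1-P_{q'})\Psi(q)\|^2\le C_r(E+b^2).\tag{12}$$

*Proof.* Every estimate below involves at most two adjacent blocks. On such a pair, up to one constant phase between the blocks, the hopping phases are $1+O(r^2b)$. We may therefore set $u\equiv1$, at the price of the terms in $b$ shown. Equation (12) is then Lemma 1 applied to $q$ and to $q\cup q'$. We prove (11) in three steps.

*Step 1: one block.* For a particle $j$ in $q$ put $R_j=P_{q\setminus j}-P_q$. If the block holds $k$ particles, the $R_j$ are supported in the standard representation of the symmetric group. There they project onto the vertices of a regular simplex. Hence

$$\sum_jR_j\le\frac k{k-1}(1-P_q),\qquad\|R_iR_j\|=\frac1{k-1}\quad(i\neq j).\tag{13}$$

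With the hole at $x\in q$ and particle $j$ at $y$, let $w(x;y)=R_j\psi(x)$. We regard it as an element of $\mathbb C^3\otimes\mathrm{Sym}^{N-2}\mathbb C^3$, tensored with the exterior of $q$. For fixed $x$, the sum of these vectors over all particles vanishes. By (13),

$$E_q\ge\sum_e\|\nabla_eF\|^2+\frac{N-2}{N-1}\Big[\sum_y\mathcal D_y+\sum_{\{y,y'\}}\|w(y;y')-w(y';y)\|^2\Big],\tag{14}$$

$$\mathcal D_y=\nu\sum_{e\not\ni y}\|\nabla_ew(\cdot\,;y)\|^2+(\nu-1)\sum_{e\ni y}\|\nabla_ew(\cdot\,;y)\|^2 .$$

All sums run over sites or bonds of $q$.

Let $v(y)$ be the mean of $w(x;y)$ over the neighbors $x\in q$ of $y$. Take $\ell=\lfloor\sqrt r\rfloor$. Suppose $y$ is farther than $\ell$ from the boundary of $q$. Replacing $w(y;y)$ by $v(y)$ cannot increase $\mathcal D_y$, so (R1) gives

$$\mathcal D_y\ge c\sum_{x\sim y}\|w(x;y)-v(y)\|^2,\qquad c=\nu\gamma_\ell-1 .$$

For neighbors $y,y'$, Cauchy–Schwarz gives

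$$\|v(y)-v(y')\|^2\le\Big(1+\frac2c\Big)\Big[c\|v(y)-w(y';y)\|^2+\|w(y';y)-w(y;y')\|^2+c\|w(y;y')-v(y')\|^2\Big].$$

As $\ell\to\infty$, $1+2/c\to1/f_\nu$.

Near the boundary we instead connect the neighbors of $y$ by a path around $y$. This bounds the same differences by $C$ times the energy of nearby bonds. Let $E_{\partial q}$ be the energy within distance $\ell+3$ of the boundary. Then

$$\sum_e\big(\|\nabla_eF\|^2+\|\nabla_ev\|^2\big)\le\big(f_\nu^{-1}+o(1)\big)E_q+CE_{\partial q}.\tag{15}$$

We also need the block mean $\bar v$ to be small. Fix $x_0\in q$. A path of length at most $Cr$ gives $\|v(y)-w(x_0;y)\|^2\le Cr\mathcal D_y$. Likewise $\|v(x_0)-\bar v\|^2\le CrE_q$. If $y_j$ is the site of particle $j$ when the hole is at $x_0$, then

$$(N-1)\bar v=\sum_j\big[v(y_j)-w(x_0;y_j)\big]+v(x_0)-\bar v .$$

With (14), this yields $\|\bar v\|^2\le CE_q/r$.

*Step 2: two blocks.* Let $s\subset q$ and $s'\subset q'$ be the facing sides. A subscript $s$ or $s'$ denotes a mean over that side, and a bar denotes a block mean. Put $\Delta^2=E_{q\cup q'}/r$.

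For an interface bond $\{x,x'\}$ let $x''=2x'-x$. With the hole at $x$, call the slot-1 particles at $x'$ and $x''$ particles 1 and 2. Let $A$ be the particles in $q$, and $B$ the remaining $N-2$ particles in $q'$. Let $\Xi$ be the average of $P_AP_B\psi(x)$ over the $r$ interface bonds. Then

$$P_{B2}\Xi=P_{B12}F_s+G',\qquad G'=(P_{B2}-P_{B12})\Xi .$$

Moving the hole to $x'$ changes the average by $O(\Delta)$. So we also have

$$P_{B2}\Xi=P_{A1}F_{s'}+G+O(\Delta),$$

where $G$ is the mirror image of $G'$. The vector $G'$ is orthogonal to the range of $P_{B12}$, and $G$ to the range of $P_{A1}$. Since $\tilde E_{qq'}=r^2\|P_{B12}\bar F_q-P_{A1}\bar F_{q'}\|^2$, we obtain

$$\frac{\sqrt{\tilde E_{qq'}}}r\le\big(\|F_s-\bar F_q\|^2+\|G'\|^2\big)^{1/2}+\big(\|F_{s'}-\bar F_{q'}\|^2+\|G\|^2\big)^{1/2}+C\Delta.\tag{16}$$

It remains to compare $G'$ with $v_{s'}$. Put $\Pi_i=P_{Bi}-P_{B12}$ for $i=1,2$, and $\hat v=(1-P_{B2})\Xi$. Lemma 1 on $3\times3$ squares shows that $\Xi$ is symmetric in particles 1 and 2 up to $O(\Delta)$. Hence $\|G'\|=\|\Pi_1\Xi\|+O(\Delta)$. Also $\Pi_1\Xi=\Pi_1\hat v+\Pi_1\Pi_2\Xi$. By (13),

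$$\|G'\|\le(1+C/N)\|\hat v\|+C\Delta .$$

Move the hole on to $x''$. Particle 1 is now at $x$ and particle 2 at $x'$. Up to $O(\Delta)$, the vector $\hat v$ is therefore the average of

$$P_{q\setminus1}v(x')=P_qv(x')+R_1v(x'),$$

where $R_1$ refers to the block $q$. The average of the first term has norm at most $\|v_{s'}\|$.

For the second term, divide $s'$ into intervals of length comparable to $r^{1/3}$. Replace $v$ by its mean on each interval. By the Poincaré inequality and (15), the mean squared error along $s'$ is at most $Cr^{2/3}E_{q'}/r$.

Within an interval, different sites $x'$ correspond to different particles of $q$. So (13) bounds the mean of $\|R_1v\|^2$ by $Cr^{-1/3}$ times the mean of $\|v\|^2$ along $s'$. The latter is at most $CE_{q'}$, by summing differences along rows and columns and using the bound on $\bar v$. Altogether,

$$\|G'\|\le\|v_{s'}-\bar v_{q'}\|+Cr^{-1/6}E_{q\cup q'}^{1/2}.\tag{17}$$

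The mirror statement holds for $G$.

*Step 3: summation.* Any vector valued function $Y$ on a block satisfies

$$2\sum_{\text{four sides}}\|Y_s-\bar Y\|^2\le\sum_e\|\nabla_eY\|^2.\tag{18}$$

To see this, let $\delta_k$ be the differences of successive column means. The right and left sides differ from $\bar Y$ by $\sum_k(k/r)\delta_k$ and $-\sum_k(1-k/r)\delta_k$. By Cauchy–Schwarz their contribution to (18) is at most $(r-1)\sum_k\|\delta_k\|^2$. This is at most the sum over horizontal bonds. The vertical direction is the same.

Square (16), insert (17), and sum over block bonds. Equations (18) and (15) give

$$\tilde E\le r^2\Big[(f_\nu^{-1}+o(1))E+C\sum_qE_{\partial q}\Big].$$

Averaging over positions of the tiling shows that one of them has $\sum_qE_{\partial q}\le C\ell E/r$. This proves (11). ∎

Blocks whose spins are not symmetric are obstacles for the coarse hole. In two dimensions they can be cut out cheaply.

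**Lemma 4.** *For each $\delta>0$ there is $C_\delta$ with the following property. For any one-hole state $\Psi$ of the $N$-slot model and any set $\Omega$, with $\kappa^2=\sum_{q\in\Omega}\|\Psi(q)\|^2$,*

$$\sqrt{\lambda_N}\,\big(\|\Psi\|-C_\delta\kappa\big)\le\Big(\sum_{e\not\subset\Omega}\|\nabla_e\Psi\|^2\Big)^{1/2}+\delta\kappa .$$

*Proof.* Since $\mathbb Z^2$ is recurrent, there is a finitely supported $\chi\ge0$ with $\chi(0)=1$ and $\|\nabla\chi\|_2\le\delta$. Define

$$\sigma(q)^2=\sum_{q_0\in\Omega}\chi(q-q_0)^2\|\Psi(q_0)\|^2 .$$

Then $\sigma\ge\|\Psi(\cdot)\|$ on $\Omega$, $\|\sigma\|_2=\|\chi\|_2\kappa$, and $\|\nabla\sigma\|_2\le\delta\kappa$.

Set $\Psi'(q)=(1-\sigma(q)/\|\Psi(q)\|)_+\Psi(q)$. This map is 1-Lipschitz in each of $\Psi(q)$ and $\sigma(q)$, and it commutes with isometries. Thus $\|\nabla_e\Psi'\|\le\|\nabla_e\Psi\|+|\nabla_e\sigma|$. Moreover $\Psi'=0$ on $\Omega$ and $\|\Psi-\Psi'\|\le\|\sigma\|_2$. Now apply $E(\Psi')\ge\lambda_N\|\Psi'\|^2$. ∎

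*Proof of the lower bound in (6).* The projectors $P_q$ commute. Decompose $\Psi=\sum_\omega\Psi_\omega$ orthogonally, according to the set $\omega$ of blocks that are not symmetric. Each $\Psi_\omega$ vanishes on $\omega$. Treating the contents of $\omega$ as spectators, it is a state of the $N$-slot model at flux $r^2b$.

Apply Lemma 4 to $\Psi_\omega$, with $\Omega$ consisting of $\omega$ and its neighbors. A bond not contained in $\Omega$ has both ends outside $\omega$. The energies of such bonds, summed over $\omega$, are at most $\tilde E$. By (12), $\sum_\omega\kappa_\omega^2\le C_r(E+b^2)$.

We may assume $E\le2b$, since otherwise there is nothing to prove. Minkowski's inequality in $\omega$, together with (11) and (12), gives

$$\sqrt{\lambda_N(r^2b)}\,\big(1-C_{r,\delta}\sqrt b\big)\le r\sqrt{(f_\nu^{-1}+\epsilon_r)E}+C_rb+C_r\delta\sqrt b .$$

Divide by $r\sqrt b$ and use Lemma 2. Let $b\to0$, then $\delta\to0$, then $r\to\infty$. We obtain $\liminf\lambda_\nu(b)/b\ge f_\nu$, and the theorem is proved. ∎

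### B. Three body interaction potential

The couplings $W$ and $V$ enter the theorem only through $\mu_*$ and the signs of $J_m$. Under the relation $V=2U_2W/U_0$ used in Ref. [13], with $W\ge0$, every $J_m$ with $m\ge2$ has the sign of $U_2$. Every edge is then covered.

The edge between fillings $m$ and $m+1$ has

$$\mu_*=U_0m+\tfrac W2m(m-1)+\begin{cases}U_2m+\tfrac V2m(m-1),&\text{F},\\-\tfrac V3m,&\text{AF, }m\text{ even},\\-2U_2-V(m-1),&\text{AF, }m\text{ odd}.\end{cases}$$

Together with Eq. (3) at $\xi=4-\lambda$, this locates the boundaries. At $\eta=0$, and to first order in $t$, the lobe widths are

$$\begin{aligned}
\text{AF, }n\text{ even:}\quad&U_0+(n-1)W+2U_2+\tfrac23(n-3)V-\tfrac{2n+3}3\,t\,(4-\lambda_H),\\
\text{AF, }n\text{ odd:}\quad&U_0+(n-1)W-2U_2-\tfrac23(n-1)V-\tfrac{2n+3}3\,t\,(4-\lambda),\\
\text{F:}\quad&U_0+U_2+(n-1)(W+V)-(n+1)t(4-\lambda_H)-nt(4-\lambda).
\end{aligned}$$

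The atomic widening by $(n-1)W$ agrees with Ref. [13], but the flux dependence differs. Weak flux widens an even AF lobe by $(2n+3)tb/3$ and an odd one by only about $0.467$ of that expression. This even–odd asymmetry is independent of $W$ and $V$.

A ferromagnetic lobe responds differently at its two edges. At weak Zeeman field it is therefore not a scalar lobe with a shifted chemical potential. This holds even at $U_2=V=0$.

## IV. CONCLUSION

To first order in the hopping, noninteger flux moves every Mott edge considered here outward from its zero flux position. The Hofstadter prediction for this shift is exact at carrier edges, and at vacancy edges when $\eta\ge4gt/\nu$. For weak flux and $\eta\ll t\phi^2$, the shift at a vacancy edge is smaller. For the odd AF lobes and the lower edge of the first lobe it is less than half the Hofstadter value, and we have determined it to about $0.15\%$.

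At these edges the Zeeman field suppresses the texture that screens the flux, and so restores the orbital stabilization of the insulator. Synthetic flux, which can be varied at fixed Zeeman field, is the natural setting in which to look for this effect.

The edges here are those of the equation of state as $t/U_0\to0$. We have not proved exact incompressibility at finite $t$, and the results do not address the lobe tips or the order of the transition. For $b^2\lesssim h<4/\nu$ we know only that the limiting ratio $\lambda/\lambda_H$ lies between $f_\nu$ and 1. Determining this crossover, and closing the small gap in (6), remain open.

## References

1. M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).
2. M. Greiner et al., Nature **415**, 39 (2002).
3. M. Aidelsburger et al., Phys. Rev. Lett. **111**, 185301 (2013).
4. M. Niemeyer, J. K. Freericks and H. Monien, Phys. Rev. B **60**, 2357 (1999).
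5. M. Ö. Oktel, M. Niţă and B. Tanatar, Phys. Rev. B **75**, 045133 (2007); R. O. Umucalılar and M. Ö. Oktel, arXiv:0704.2496.
6. D. R. Hofstadter, Phys. Rev. B **14**, 2239 (1976).
7. S. Tsuchiya, S. Kurihara and T. Kimura, Phys. Rev. A **70**, 043628 (2004); A. A. Svidzinsky and S. T. Chui, Phys. Rev. A **68**, 043612 (2003).
8. T. Kimura, arXiv:1210.2322.
9. K. W. Mahmud and E. Tiesinga, Phys. Rev. A **88**, 023602 (2013).
10. A. F. Hincapie-F, R. Franco and J. Silva-Valencia, arXiv:1707.08195.
11. H. Katsura and H. Tasaki, Phys. Rev. Lett. **110**, 130405 (2013).
12. T. Grover, arXiv:2612.19847.
13. S. N. Nabi and S. Basu, arXiv:1606.02897.
14. Y. Nagaoka, Phys. Rev. **147**, 392 (1966).
15. B. Douçot and X. G. Wen, Phys. Rev. B **40**, 2719 (1989); H. J. Schulz, arXiv:cond-mat/9411059.
16. K. Kusakabe and H. Aoki, arXiv:cond-mat/9509034; *Optimal array geometries for kinetic magnetism and Nagaoka polarons*, arXiv:2512.16834.
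17. D. L. Kovrizhin, B. Douçot and R. Moessner, Phys. Rev. Lett. **110**, 186802 (2013).
18. R. P. Feynman and M. Cohen, Phys. Rev. **102**, 1189 (1956).
19. G. L. Montet, Phys. Rev. B **7**, 650 (1973); M. J. A. M. Brummelhuis and H. J. Hilhorst, J. Stat. Phys. **53**, 249 (1988).
20. R. Rammal and J. Bellissard, J. Phys. France **51**, 1803 (1990).
21. J. Cserti, Am. J. Phys. **68**, 896 (2000).
22. R. M. Wilson, J. Combin. Theory B **16**, 86 (1974). For its use in Nagaoka's problem see E. Bobrow, K. Stubis and Y. Li, arXiv:1804.02347.
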